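# A short proof of L²-contraction and asymptotic stability for Cahn–Hilliard fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon and Shim proved that small $L^2$ perturbations of a one-dimensional Cahn–Hilliard front contract and tend to zero, up to a shift, for potentials close to the quartic double well. We give a short, self-contained proof. Coercivity follows by completing one square, and decay follows by testing the equation against the solution at the final time. The proof also gives an explicit, larger class of potentials and covers every Hölder exponent in $(0,1)$.

## 1. The theorem and what is new

Consider the Cahn–Hilliard equation

$$u_t=(-u_{xx}+F'(u))_{xx},\qquad x\in\mathbb R,\ t>0. \tag{1}$$

Fix $u_-<u_+$ and $\kappa,\Lambda>0$. Put $\ell=(u_+-u_-)/2$ and $u_c=(u_++u_-)/2$. We take

$$F(u)=\tfrac12\kappa^2(u-u_-)^2(u-u_+)^2+h(u),\qquad h\in C^4(\mathbb R),\quad h(u_\pm)=h'(u_\pm)=0,$$

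and assume

$$|h''|\le \frac{\kappa^2\ell^2}{20}\ \text{ and }\ |h'''|\le\frac{\kappa^2\ell}{20}\ \text{ on }[u_-,u_+],\qquad |h^{(4)}|\le\Lambda\ \text{ on }\mathbb R. \tag{H}$$

The front $U$ centred at $x_0$ is defined by $x-x_0=\int_{u_c}^{U(x)}(2F(z))^{-1/2}\,dz$.

As in [KS], Hölder spaces consist of bounded functions. Functions in $C^{\alpha,\alpha/4}$ are $\alpha$-Hölder in $x$ and $\alpha/4$-Hölder in $t$. A function $u$ is in $C^{4+\alpha,1+\alpha/4}$ if $u,u_x,u_{xx},u_{xxx}$ are bounded and $u_{xxxx},u_t\in C^{\alpha,\alpha/4}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$.

**Theorem.** *There is $\varepsilon_0=\varepsilon_0(\kappa,\ell,\Lambda)>0$ with the following property. Assume (H), let $0<\alpha<1$, and let $u_0\in C^\alpha(\mathbb R)$ satisfy $\|u_0-U\|\le\varepsilon_0$. Then (1) has a unique global solution with initial value $u_0$ such that*

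$$u\in C^{\alpha,\alpha/4}(\mathbb R\times[0,T])\cap C^{4+\alpha,1+\alpha/4}(\mathbb R\times[\sigma,T]) \tag{2}$$

*for all $0<\sigma<T<\infty$. There is $\delta\in C^1([0,\infty))$ with $\delta(0)=0$ such that $\|u(\cdot+\delta(t),t)-U\|$ is nonincreasing in $t$, and hence at most $\|u_0-U\|$. Moreover,*

$$\|u(\cdot+\delta(t),t)-U\|\to0\quad\text{and}\quad\dot\delta(t)\to0\qquad\text{as }t\to\infty.$$

### Previous results

Stability under spatially localized perturbations was proved by Bricmont, Kupiainen and Taskinen [BKT], by Carlen, Carvalho and Orlandi [CCO], and by Howard [H1]. Optimal relaxation rates under $\dot H^{-1}$ or $L^1$-type assumptions are in [OW, OSW].

The result for unweighted $L^2$ perturbations is due to Kwon and Shim [KS, Theorem 1.1], and theirs is the only proof I know of. They assume that $\alpha\le\frac12$ and that $\sum_{j=0}^4\|h^{(j)}\|_{L^\infty(\mathbb R)}\le\rho_0$ for some small $\rho_0$. The theorem above contains theirs: take $\rho_0=\Lambda=\kappa^2\min(\ell,\ell^2)/20$.

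### What is new

The main contribution is a simpler proof of each of the three steps.

1. **Coercivity.** In [KS] the linearized energy is transferred to a finite interval and expanded in Legendre polynomials. An infinite banded matrix is computed and estimated, polynomials are shown to be dense in a weighted space, and a perturbation argument treats $h\ne0$. We replace all this by one identity. For $F=\frac12(1-u^2)^2$, $U=\tanh x$ and $p=U'$, it reads
$$\int f''^2+(F''(U)f)'f'=\int(f''+Uf'+2pf)^2+3f'^2-4p^2f^2 .$$
The classical first-order Poincaré inequality controls the last term. The same computation works directly under (H).

2. **Decay.** In [KS] decay comes from a damped far-field semigroup, the Arendt–Batty–Lyubich–Vũ theorem and a Duhamel estimate. We use one test function and the fact that $1/t$ is not integrable at infinity.

3. **Existence.** Our local existence time depends only on the $L^2$ norm of the perturbation, which lies in $H^4$ for $t>0$. We therefore need neither the short-time theory of [H2], nor approximation by smooth solutions, nor the Ginzburg–Landau energy, all of which are used in [KS].

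We keep the shift and the $L^2$ energy framework of [KS], and Lemma 2 is a variant of their nonlinear estimates. Shifts of this kind come from the theory of viscous shocks; see Kang and Vasseur [KV1, KV2] and Barker, Bronski, Hur and Yang [BBHY]. No result from any of these papers is assumed.

## 2. Normalization and notation

Put $\lambda=\kappa\ell$ and

$$u(x,t)=u_c+\ell\,\tilde u\big(\lambda(x-x_0),\lambda^4t\big),\qquad \tilde F(z)=\kappa^{-2}\ell^{-4}F(u_c+\ell z).$$

This preserves the form of (1), multiplies $L^2$ distances by a fixed constant, and replaces $\Lambda$ by $\Lambda/\kappa^2$. So we may assume that $u_\pm=\pm1$, $U(0)=0$, and

$$F(z)=\tfrac12(1-z^2)^2+h(z),\qquad |h''|,\,|h'''|\le\tfrac1{20}\ \text{ on }[-1,1].$$

From now on, the positive constants $c$ and $C$ depend only on $\Lambda$.

Taylor's formula at the nearer well gives $2|h(z)|\le\frac1{20}(1-|z|)^2\le\frac1{20}(1-z^2)^2$ on $[-1,1]$. Hence $|\sqrt{2F(z)}-(1-z^2)|\le\frac1{20}(1-z^2)$, and $U$ is a well-defined increasing bijection $\mathbb R\to(-1,1)$. Set

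$$p=U'=\sqrt{2F(U)},\qquad w=1-U^2 .$$

Then

$$|p-w|\le\tfrac1{20}w,\qquad w^2\le w\le\tfrac{20}{19}p,\qquad \int p=2. \tag{3}$$

Since $p'=F'(U)$ and $F'(\pm1)=0$, we have $|p'|\le Cp$. The identity $p''=F''(U)p$ and its derivatives then give $|p^{(j)}|\le Cp$ for $j\le4$. In particular, $p\in H^4$ and $p'\in L^1$.

For $f\in H^2$ define

$$M(f)=\int pf,\qquad [f]^2=\|f''\|^2+\|f'\|^2+\int pf^2 .$$

We will use the elementary bounds

$$|M(f)|\le\sqrt2\,[f],\qquad \|f\|_\infty^2\le\|f\|\,\|f'\|,\qquad \|f'\|^2\le\|f\|\,\|f''\|. \tag{4}$$

## 3. Two inequalities

**Lemma 1 (coercivity).** *For $f\in H^2$, let $Q(f)=\int f''^2+(F''(U)f)'f'$. Then*

$$Q(f)+3M(f)^2\ge c\,[f]^2 .$$

*Proof.* We first prove the Poincaré inequality

$$\int pf^2\le\tfrac{10}{19}\|f'\|^2+\tfrac12M(f)^2, \tag{5}$$

a form of the classical inequality in [KV2, Lemma 2.9]. For $x>0$, Cauchy–Schwarz gives

$$(f(x)-f(0))^2\le U(x)\int_0^x\frac{f'^2}{p}.$$

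Multiply by $p(x)$, integrate over $x>0$, and use Fubini with $\int_y^\infty pU=\frac12w(y)$. Adding the same estimate for $x<0$, we obtain

$$\int p\,(f-f(0))^2\le\frac12\int\frac wp\,f'^2\le\tfrac{10}{19}\|f'\|^2 .$$

The minimum of $\int p(f-k)^2$ over $k\in\mathbb R$ is $\int pf^2-\frac12M(f)^2$. This proves (5).

Now put $Sf=f''+Uf'+2wf$. Expand $(Sf)^2$ and integrate the terms $2Uf'f''$ and $4wff''$ by parts. Since $U'=p$ and $w'=-2Up$,

$$\|Sf\|^2=\int f''^2+(U^2-p-4w)f'^2+(8Up+4Uw)ff'+4w^2f^2 .$$

On the other hand, $F''(z)=6z^2-2+h''(z)$, so

$$Q(f)=\int f''^2+\big(6U^2-2+h''(U)\big)f'^2+\big(12U+h'''(U)\big)p\,ff' .$$

Subtracting and using $U^2+w=1$, we get

$$Q(f)=\|Sf\|^2+\int(3+a)f'^2+b\,ff'-4w^2f^2, \tag{6}$$

where

$$a=h''(U)+p-w,\qquad b=h'''(U)p+4U(p-w).$$

By (3), $|a|\le\frac1{10}$ and $|b|\le\frac3{10}w$. Thus $|bff'|\le\frac3{20}(f'^2+w^2f^2)$. Also $(4+\frac3{20})w^2\le\frac{83}{19}p\le\frac92p$. Therefore

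$$Q(f)\ge\|Sf\|^2+\tfrac{11}4\|f'\|^2-\tfrac92\int pf^2 .$$

Combining this with $\frac{19}4$ times (5) gives

$$Q(f)+\tfrac{19}8M(f)^2\ge\|Sf\|^2+\tfrac14\|f'\|^2+\tfrac14\int pf^2 .$$

The right side also controls $\|f''\|^2$, because $\|f''\|\le\|Sf\|+\|f'\|+2\|wf\|$. ∎

**Lemma 2 (the nonlinear term).** *Let $N(f)=F'(U+f)-F'(U)-F''(U)f$. If $f\in H^2$ and $\|f\|\le1$, then*

$$\|\partial_xN(f)\|\le C\|f\|\,[f].$$

*Proof.* We have

$$\partial_xN(f)=\big(F''(U+f)-F''(U)\big)f'+\big(F''(U+f)-F''(U)-F'''(U)f\big)p .$$

Since $F'''(U)$ and $F^{(4)}$ are bounded, Taylor's formula gives

$$\|\partial_xN(f)\|\le C\big(\|f\|_\infty\|f'\|+\|f\|_\infty^2\|f'\|+\|f\|_\infty^2\big).$$

By (4), both $\|f\|_\infty^2$ and $\|f'\|^2$ are at most $\|f\|[f]$. This bounds the first and third terms. The second is at most $\|f\|\|f'\|^2\le\|f\|^2[f]$. ∎

## 4. Proof of the theorem

We use the following routine local existence statement. It requires no smallness of the data and is proved in Section 5.

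**Lemma 3.** *Let $u_0\in C^\alpha$ with $u_0-U\in L^2$. There are $T_*\in(0,\infty]$ and a solution $u$ of (1), with initial value $u_0$, that satisfies (2) for $0<\sigma<T<T_*$. It is unique in that class. The function $v=u-U$ belongs to*

$$C([0,T_*);L^2)\cap C((0,T_*);H^4)\cap C^1((0,T_*);L^2). \tag{7}$$

*If $T_*<\infty$, then $\|v(t)\|$ is unbounded on $[0,T_*)$.*

**The shift.** Put $\phi(x,t)=u(x+\delta(t),t)-U(x)$, where

$$\dot\delta=-8M(\phi)=-8\int p(x-\delta)\,u(x,t)\,dx+8\int pU,\qquad\delta(0)=0 .$$

For $t\le T<T_*$, the right side is continuous in $(t,\delta)$ and globally Lipschitz in $\delta$, because $u$ is bounded and continuous and $p'\in L^1$. So this ODE defines $\delta\in C^1([0,T_*))$. Since

$$\phi(t)=v(\cdot+\delta(t),t)+\int_0^{\delta(t)}p(\cdot+y)\,dy, \tag{8}$$

the function $\phi$ also belongs to (7). It solves

$$\phi_t=-\phi_{xxxx}+\big(F''(U)\phi+N(\phi)\big)_{xx}-8M(\phi)(p+\phi_x).$$

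Thus, for $t>0$ and $g\in H^2$,

$$-\langle\phi_t,g\rangle=\langle\phi_{xx},g''\rangle+\big\langle(F''(U)\phi)_x+\partial_xN(\phi),\,g'\big\rangle+8M(\phi)\big(M(g)-\langle\phi,g'\rangle\big). \tag{9}$$

**Contraction.** Take $g=\phi$ in (9) and note that $\langle\phi,\phi_x\rangle=0$. As long as $\|\phi\|\le1$, Lemmas 1 and 2 give

$$\frac12\frac d{dt}\|\phi\|^2=-Q(\phi)-8M(\phi)^2-\langle\partial_xN(\phi),\phi_x\rangle\le-(c-C\|\phi\|)\,[\phi]^2 .$$

With these constants, let $\varepsilon_0=\min(\frac12,\frac c{4C})$. While $\|\phi\|\le2\varepsilon_0$, we have $\frac d{dt}\|\phi\|^2\le-c[\phi]^2$. Since $\|\phi(0)\|\le\varepsilon_0$, the norm never reaches $2\varepsilon_0$. Hence $\|\phi(t)\|$ is nonincreasing on $[0,T_*)$, and

$$\|\phi(t)\|^2+c\int_0^t[\phi(s)]^2\,ds\le\|\phi(0)\|^2 . \tag{10}$$

**Global existence.** We have $|\dot\delta|\le8\|p\|\|\phi\|\le C$. By (8),

$$\|v(t)\|\le\|\phi(t)\|+|\delta(t)|\,\|p\|\le C(1+t).$$

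Lemma 3 now gives $T_*=\infty$.

**Decay.** We have $\|(F''(U)\phi)_x\|\le C(\|\phi_x\|+\|p\phi\|)\le C[\phi]$. Together with (4), Lemma 2 and $\|\phi\|\le1$, this bounds every term on the right of (9):

$$|\langle\phi_t,g\rangle|\le C\,[\phi]\,[g].$$

Integrate in time with $g$ fixed. By Cauchy–Schwarz and (10),

$$\langle\phi(t)-\phi(0),g\rangle\le C\,[g]\int_0^t[\phi(s)]\,ds\le C\sqrt t\,[g].$$

This holds for every $g\in H^2$, so we may choose $g=\phi(t)$:

$$\|\phi(t)\|^2\le\langle\phi(0),\phi(t)\rangle+C\sqrt t\,[\phi(t)]. \tag{11}$$

By (10), $[\phi(t)]^2$ is integrable at infinity, whereas $1/t$ is not. So there are times $t_n\to\infty$ with $t_n[\phi(t_n)]^2\to0$. By (4), $\phi(t_n)\to0$ uniformly. This sequence is bounded in $L^2$, so it also tends to $0$ weakly in $L^2$.

Both terms on the right of (11) therefore tend to $0$ along $t_n$. Since $\|\phi(t)\|$ is nonincreasing, $\|\phi(t)\|\to0$ as $t\to\infty$. Finally, $|\dot\delta(t)|\le8\|p\|\|\phi(t)\|\to0$. ∎

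## 5. Proof of Lemma 3

We use the standard fixed-point argument for semilinear parabolic equations. The equation for $v=u-U$ is

$$v_t=-v_{xxxx}+G(v)_{xx},\qquad G(v)=F'(U+v)-F'(U),\qquad v(0)=v_0:=u_0-U.$$

Here $G(0)=0$ and, since $F^{(4)}$ is bounded,

$$|G(v)-G(\tilde v)|\le C(1+v^2+\tilde v^2)\,|v-\tilde v|. \tag{12}$$

Let $K_t$ be the kernel with Fourier transform $e^{-t\xi^4}$. Then $K_t(x)=t^{-1/4}K_1(t^{-1/4}x)$, where $K_1$ is a Schwartz function of integral $1$. Its $x$-derivatives therefore satisfy

$$\|K_t^{(j)}\|_{L^1}\le C_jt^{-j/4},\qquad\|K_t^{(j)}\|\le C_jt^{-j/4-1/8}. \tag{13}$$

We solve Duhamel's equation

$$v(t)=K_{t-\tau}*v(\tau)+\int_\tau^tK_{t-s}''*G(v(s))\,ds \tag{14}$$

with $\tau=0$. Since $K_t*K_s=K_{t+s}$, it then holds for all $0\le\tau<t$.

**Existence.** Let $Y$ be the Banach space of bounded, uniformly continuous functions in $L^2$, with norm $\|f\|+\|f\|_\infty$. Suppose $v_0\in Y$ and $\|v_0\|\le R$. For $T\le1$, consider the closed ball of radius $1$ in $C([0,T];Y)$ centred at $t\mapsto K_t*v_0$.

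By (13), its elements satisfy $\|v(s)\|\le C_R$ and $\|v(s)\|_\infty\le C_Rs^{-1/8}$. By (12), on this ball,

$$\|G(v(s))\|\le C_Rs^{-1/4},\qquad\|G(v(s))-G(\tilde v(s))\|\le C_Rs^{-1/4}\|v(s)-\tilde v(s)\|.$$

Also $\|K_t''*f\|_Y\le Ct^{-5/8}\|f\|$ for $t\le1$, and

$$\int_0^t(t-s)^{-5/8}s^{-1/4}\,ds=Ct^{1/8}.$$

So the right side of (14) is a contraction of the ball into itself for some $T>0$ depending only on $R$ and $\Lambda$. Repeating the construction gives $v\in C([0,T_*);Y)$, where $T_*=\infty$ unless $\|v(t)\|$ is unbounded.

**Sobolev regularity.** By (12), $G(v)$ is continuous in time with values in $L^2$. Suppose $G(v)\in C((0,T_*);H^k)$ for some $0\le k\le3$. Differentiating (14) gives, for $0<\tau<t$,

$$\partial_x^{k+1}v(t)=K_{t-\tau}^{(k+1)}*v(\tau)+\int_\tau^tK_{t-s}'''*\partial_x^kG(v(s))\,ds. \tag{15}$$

The factor $(t-s)^{-3/4}$ from (13) is integrable, so $v\in C((0,T_*);H^{k+1})$.

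By the chain rule, $G$ maps $H^j$ continuously into $H^j$ for $j=1,2,3$, because $F'\in C^3$, $p\in H^4$ and $H^1\subset L^\infty$. Induction on $k$ gives $v\in C((0,T_*);H^4)$. By (14), the equation for $v$ holds in distributions, and its right side is continuous in $L^2$ for $t>0$. This proves (7).

**Hölder regularity.** Let $j\le3$, $y\in\mathbb R$ and $r\ge0$. By (13) and $\partial_tK_t=-K_t^{(4)}$,

$$\begin{aligned}\|K_{t+r}^{(j)}(\cdot+y)-K_t^{(j)}\|_{L^1}&\le Ct^{-j/4}\min\{1,\ |y|t^{-1/4}+r/t\}\\&\le Ct^{-(j+\alpha)/4}\big(|y|^\alpha+r^{\alpha/4}\big).\end{aligned}$$

It follows that, for any bounded $f$,

$$\int_\tau^tK_{t-s}^{(j)}*f(s)\,ds\ \in\ C^{\alpha,\alpha/4}(\mathbb R\times[\tau,T]). \tag{16}$$

Indeed, the preceding bound is integrable at $t=0$ because $j+\alpha<4$, and the additional integral over $[t,t+r]$ is at most $C\|f\|_\infty r^{1-j/4}$.

The function $K_t*v_0(x)=\int K_1(z)v_0(x-t^{1/4}z)\,dz$ is in $C^{\alpha,\alpha/4}$, since $v_0\in C^\alpha$. Thus (14) and (16) give $u\in C^{\alpha,\alpha/4}(\mathbb R\times[0,T])$.

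Next take $\tau=\sigma/2$ in (15). Its first term is smooth with bounded derivatives for $t\ge\sigma$. By (7), the functions $\partial_x^kG(v)$, $k\le3$, are bounded on $\mathbb R\times[\tau,T]$. So (16) gives $u_x,\dots,u_{xxxx}\in C^{\alpha,\alpha/4}(\mathbb R\times[\sigma,T])$. The same then holds for

$$u_t=-u_{xxxx}+F''(u)u_{xx}+F'''(u)u_x^2 .$$

This proves (2).

**Uniqueness.** Any solution in the class (2) satisfies (14). For $\tau>0$ this follows by differentiating $K_{t-s}*v(s)$ in $s$, and one may then let $\tau\to0$.

Let $v$ and $\tilde v$ be two such solutions on $[0,T]$ that agree at time $\tau$. By (12) and (13), the quantity $m(t)=\sup_{\tau\le s\le t}\|v(s)-\tilde v(s)\|_\infty$ satisfies

$$m(t)\le A\sqrt{t-\tau}\;m(t),$$

where $A$ depends only on $\Lambda$ and the sup norms of the two solutions. So they agree on successive intervals of a fixed length, and hence on all of $[0,T]$ if their initial values agree. ∎

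## References

[BBHY] B. Barker, J. C. Bronski, V. M. Hur, Z. Yang, *Asymptotic stability of sharp fronts: Analysis and rigorous computation*, arXiv:2112.04700.

[BKT] J. Bricmont, A. Kupiainen, J. Taskinen, *Stability of Cahn–Hilliard fronts*, Comm. Pure Appl. Math. 52 (1999), 839–871.

[CCO] E. A. Carlen, M. C. Carvalho, E. Orlandi, *A simple proof of stability of fronts for the Cahn–Hilliard equation*, Comm. Math. Phys. 224 (2001), 323–340.

[H1] P. Howard, *Asymptotic behavior near transition fronts for equations of generalized Cahn–Hilliard form*, Comm. Math. Phys. 269 (2007), 765–808.

[H2] P. Howard, *Short-time existence theory toward stability for nonlinear parabolic systems*, J. Evol. Equ. 15 (2015), 403–456.

[KS] B. Kwon, W. Shim, *$L^2$-contraction and asymptotic stability of Cahn–Hilliard fronts*, arXiv:2606.15658 (2026).

[KV1] M.-J. Kang, A. Vasseur, *$L^2$-contraction for shock waves of scalar viscous conservation laws*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 139–156.

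[KV2] M.-J. Kang, A. Vasseur, *Contraction property for large perturbations of shocks of the barotropic Navier–Stokes system*, J. Eur. Math. Soc. 23 (2021), 585–638.

[OSW] F. Otto, S. Scholtes, M. G. Westdickenberg, *Optimal $L^1$-type relaxation rates for the Cahn–Hilliard equation on the line*, SIAM J. Math. Anal. 51 (2019), 4645–4682.

[OW] F. Otto, M. G. Westdickenberg, *Relaxation to equilibrium in the one-dimensional Cahn–Hilliard equation*, SIAM J. Math. Anal. 46 (2014), 720–756.
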